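\documentclass[10pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\n}{\mathbb{N}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\uA}{\underline{A}}
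\newcommand{\uM}{\underline{M}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uR}{\underline{R}}
\newcommand{\oM}{\overline{M}}
\newcommand{\triv}{{\textnormal{triv}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Flat}{flat}
\DeclareMathOperator{\All}{all}

\begin{document}

\title[Free incomplete Tambara functors and flatness]{A short proof that free incomplete Tambara functors are almost never flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill, Mehrle, and Quigley showed that the Mackey functor underlying a free incomplete Tambara functor is rarely flat, and they found all the exceptions for solvable groups. We give a short proof of their results. A free incomplete Tambara functor is the linearization of a coefficient system of monomials, and flatness forces such a system to satisfy descent along normal subgroups of prime index. The necessary conditions follow by inspecting three monomials. The same method settles flatness, projectivity, and freeness for nonsolvable groups.
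\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Theorems}

A polynomial ring is a free module because its monomials form a basis. When a finite group $G$ is present, the corresponding object is the free incomplete Tambara functor $\uA^{\co}[x_{G/H}]$ of Blumberg and Hill \cite{BH18}. It depends on a subgroup $H$, which is the level of the generator, and on an indexing category $\co$, which says what norms are available. Hill, Mehrle, and Quigley \cite{HMQ} discovered that its underlying Mackey functor is usually not even flat.

In this paper, we derive their theorems by looking at the monomials. Each subgroup $K$ has a set $\cm(K)$ of monomials, namely the products of norms of restricted conjugates of the generator. If these are the fixed point sets of a single $G$-set, then that $G$-set is a basis. This accounts for the first theorem. Results A--E below are due to Hill, Mehrle, and Quigley, apart from a sharpening of D, and we keep their lettering.

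\begin{thmx}[Theorem~\ref{Thm:Sufficiency}]\label{Thmx:A}
Suppose that $G/H$ is admissible for $\co$ and that $i_H^*\co=\co^{\triv}$. Then $\uA^{\co}[x_{G/H}]$ is a free Mackey functor.
\end{thmx}

In the other direction, the fixed points of a $G$-set satisfy $X^K=(X^J)^{K/J}$ whenever $J$ is normal in $K$. Our main observation is that flatness remembers this identity when the index is prime. If $\uA^{\co}[x_{G/H}]$ is flat, then restriction
\begin{equation}\label{Eq:Descent}
	\cm(K)\longrightarrow\cm(J)^{K/J}
\end{equation}
is a bijection for every such pair. Injectivity rules out norms inside $H$, and surjectivity produces norms outside $H$.

\begin{thmx}[Theorem~\ref{Thm:Necessity}]\label{Thmx:B}
Suppose that $\uA^{\co}[x_{G/H}]$ is a flat Mackey functor. Then $i_H^*\co=\co^{\triv}$ and $H$ is normal in $G$. If the group $G/H$ is solvable, then the $G$-set $G/H$ is also admissible.
\end{thmx}

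\begin{corx}[Corollary~\ref{Cor:Solvable}]\label{Thmx:C}
For solvable $G$, the following conditions are equivalent:
\begin{enumerate}[(a)]
	\item $\uA^{\co}[x_{G/H}]$ is a flat Mackey functor;
	\item $\uA^{\co}[x_{G/H}]$ is a free Mackey functor;
	\item $H$ is normal, $i_H^*\co=\co^{\triv}$, and $G/H$ is admissible.
\end{enumerate}
\end{corx}

The argument also shows that a given $\co$ allows at most one flat choice of $H$, whether or not $G$ is solvable. This makes the asymptotic statement a matter of elementary counting.

\begin{thmx}[Theorem~\ref{Thm:Asymptotics}]\label{Thmx:D}
If $G$ has $s$ subgroups, then $\uA^{\co}[x_{G/H}]$ is flat for at most a fraction $1/s$ of the pairs $(\co,H)$. When the finite groups are listed by order, the proportion of flat triples $(G,\co,H)$ tends to zero.
\end{thmx}

Some convention on the listing is unavoidable; see Remark~\ref{Rmk:Order}.

\begin{remark}
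In \cite{HMQ}, Theorem~\ref{Thmx:A} rests on a comparison of the norm functors for Mackey and Tambara functors. Theorem~\ref{Thmx:B} requires geometric fixed points for incomplete Tambara functors, the preservation of flatness by geometric fixed points and by restriction, an analysis of symmetric powers, and a Tor computation. Theorem~\ref{Thmx:D} appeals to an enumeration of nonsolvable groups. None of these is used here. Our proofs of Theorems~\ref{Thmx:A} and~\ref{Thmx:B} start from the definitions and need only the Yoneda lemma and the double coset formula.
\end{remark}

The map that proves Theorem~\ref{Thmx:A} also gives freeness after localization, with no need to describe the localized module category.

\begin{thmx}[Theorem~\ref{Thm:Local}]\label{Thmx:E}
Let $\uR$ be a Green functor in which the class $[G/e]$ is invertible. Then $\uR\boxtimes\uA^{\co}[x_{G/H}]$ is a free $\uR$-module for all $\co$ and $H$.
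\end{thmx}

Finally, we treat the nonsolvable case, which is left open in \cite{HMQ}. Let $\cf$ be the family of subgroups $K$ for which $G/H$ is admissible as a $K$-set.

\begin{thmx}[Theorems~\ref{Thm:Projective} and~\ref{Thm:Free}]\label{Thmx:F}
For any finite group $G$, the Mackey functor $\uA^{\co}[x_{G/H}]$ is flat if and only if it is projective, if and only if $i_H^*\co=\co^{\triv}$ and $\cf$ contains every subgroup having a normal subgroup of prime index in $\cf$. It is free if and only if, in addition, $KH\in\cf$ for all $K\in\cf$.
\end{thmx}

\subsection{Outline}

In Section~\ref{Sec:Background}, we collect the definitions. In Section~\ref{Sec:Monomials}, we introduce monomials and prove Theorem~\ref{Thmx:A}. In Section~\ref{Sec:Brauer}, we show that flatness makes \eqref{Eq:Descent} a bijection. In Section~\ref{Sec:Necessity}, we deduce Theorem~\ref{Thmx:B}, Corollary~\ref{Thmx:C}, and Theorem~\ref{Thmx:D}, which completes the main argument. Sections~\ref{Sec:Local} and~\ref{Sec:Nonsolvable} are independent supplements containing Theorems~\ref{Thmx:E} and~\ref{Thmx:F}.

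\subsection{Conventions}

\begin{enumerate}[(1)]
	\item We fix a finite group $G$, an indexing category $\co$, and a subgroup $H$, and we put $T=G/H$.
	\item The letters $J,K,L$ denote subgroups of $G$. The value of a functor $\uM$ at $G/K$ is abbreviated to $\uM(K)$.
	\item We write $L<K$ for a proper subgroup, and $J\prec K$ for a normal subgroup of prime index.
	\item The set $\n$ contains $0$, and $\n^T$ is the $G$-set of functions $T\to\n$.
\end{enumerate}

\subsection{Acknowledgments}

Several ingredients are borrowed. The linearization in Definition~\ref{Def:Linearization} goes back to Jacobson \cite{Jac86}; see also Boltje \cite{Bol98} and, for Tambara functors, Nakaoka \cite{Nak11}. The resulting additive basis of a free Tambara functor appears in \cite{HMQ} and in Sun's work \cite{Sun25}. Recovering fixed points from a permutation module modulo $p$ is the classical Brauer construction \cite{Bro85}, and Theorem~\ref{Thm:Test} is a relative of Bouc's description of the Brauer quotients of projective Mackey functors in characteristic $p$ \cite{Bou98}. The family $\cf$, the idea of testing on the norm of the generator, and the relevance of Dress's idempotents are all present in \cite[Section 6]{HMQ}.

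\section{Indexing Categories and Incomplete Tambara Functors}\label{Sec:Background}

\subsection{Indexing categories}

\begin{definition}[{\cite[Section 3]{BH18}}]
An \emph{indexing category} $\co$ is a subcategory of finite $G$-sets which contains every object, is stable under pullback along arbitrary maps, and has finite coproducts given by disjoint union. A finite $K$-set $S$ is \emph{admissible} if $G\times_KS\to G/K$ belongs to $\co$.
\end{definition}

The coproduct axiom says that a map out of a disjoint union lies in $\co$ exactly when its components do. Together with pullback stability, this gives the following facts, which we use without comment.
\begin{itemize}
	\item Sets with trivial action are admissible.
	\item A $K$-set is admissible if and only if all of its orbits are.
	\item Restrictions and conjugates of admissible sets are admissible.
	\item The pairs $L\leq K$ with $K/L$ admissible determine $\co$.
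\end{itemize}
The condition $i_H^*\co=\co^{\triv}$ means that every admissible $K$-set with $K\leq H$ has trivial action. The same then holds for subgroups of conjugates of $H$.

\subsection{Mackey functors}

The Burnside category $\ca^G$ has finite $G$-sets as objects, and $\ca^G(X,Y)$ is the Grothendieck group of spans $X\leftarrow B\to Y$. A \emph{Mackey functor} is an additive functor from $\ca^G$ to abelian groups. Let $\uA=\ca^G(G/G,-)$, and for a finite $G$-set $Y$ let
\[
	\uA\{Y\}:=\uA(Y\times-)\cong\ca^G(Y,-).
\]
A Mackey functor is \emph{free} if it is a direct sum of these. The first expression makes $Y\mapsto\uA\{Y\}$ a covariant additive functor on $\ca^G$. In the second, a span $\phi$ from $Y$ to $Y'$ acts by precomposition with its reverse.

The box product $\boxtimes$ is Day convolution for the cartesian product of $G$-sets \cite{Lew81}, and $\uM$ is \emph{flat} if $-\boxtimes\uM$ is exact. The Yoneda lemma gives the standard formula
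\begin{equation}\label{Eq:Box}
\begin{aligned}
	(\uA\{Y\}\boxtimes\uM)(X)
	&\cong\int^{Z}\ca^G(Y\times Z,X)\otimes\uM(Z)\\
	&\cong\int^{Z}\ca^G(Z,Y\times X)\otimes\uM(Z)
	\cong\uM(Y\times X).
\end{aligned}
\end{equation}
The middle isomorphism turns the action of $\phi$ into postcomposition with $\phi\times X$, so \eqref{Eq:Box} is natural in $Y\in\ca^G$ as well as in $X$ and $\uM$. The right side is exact in $\uM$, so free Mackey functors and their summands are flat.

\subsection{Free incomplete Tambara functors}

We need only the additive structure of these objects.

\begin{definition}[{\cite{Tam93}, \cite[Definition 5.4]{BH18}}]\label{Def:FreeTambara}
The Mackey functor underlying $\uA^{\co}[x_T]$ sends $Y$ to the Grothendieck group, under disjoint union, of isomorphism classes of diagrams of finite $G$-sets
\[
	T\longleftarrow A\xrightarrow{\ g\ }B\longrightarrow Y,\qquad g\in\co.
\]
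Transfer along $Y\to Y'$ is given by composition. Restriction along $Y'\to Y$ is given by pulling back $A$ and $B$.
\end{definition}

\section{Monomials and Sufficiency}\label{Sec:Monomials}

A \emph{coefficient system} is a contravariant functor $\cx$ from finite $G$-sets to sets which takes finite disjoint unions to products. It is determined by its restriction to orbits.

\begin{definition}[cf.\ \cite{Jac86, Bol98, Nak11}]\label{Def:Linearization}
The \emph{linearization} of $\cx$ is the Mackey functor $\uA\{\cx\}$ which sends $Y$ to the Grothendieck group of isomorphism classes of pairs $(B\to Y,\ m\in\cx(B))$. Transfers are given by composition and restrictions by pullback.
\end{definition}

Decomposing $B$ into orbits shows that $\uA\{\cx\}(K)$ is the free abelian group on the elements
\begin{equation}\label{Eq:Basis}
	\tr_L^K m,\qquad L\leq K,\quad m\in\cx(L),
\end{equation}
where the pairs $(L,m)$ are taken up to conjugation by $K$.

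\begin{example}\label{Ex:GSet}
A $G$-set $X$, possibly infinite, represents a coefficient system with values $X^K$. Its linearization $\uA\{X\}$ is made of spans $X\leftarrow B\to Y$, so it is the direct sum of the functors represented by the orbits of $X$. The free Mackey functors are exactly those of this form.
\end{example}

\begin{definition}
The coefficient system $\cm$ of \emph{monomials} sends $B$ to the set of diagrams $T\leftarrow A\to B$ whose right leg is in $\co$, up to isomorphism over $T\times B$. Maps act by pullback.
\end{definition}

With this notation, Definition~\ref{Def:FreeTambara} reads
\[
	\uA^{\co}[x_T]=\uA\{\cm\}.
\]
By passing to the fiber over $eK$, we regard an element of $\cm(K)$ as the isomorphism class of a $K$-map $f\colon S\to T$ with $S$ admissible. Restriction to a subgroup just restricts the action. Counting the fibers of $A\to T\times B$ defines a map of coefficient systems
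\[
	\deg\colon\cm\longrightarrow\n^T,\qquad \deg(f)(t)=|f^{-1}(t)|.
\]

\begin{lemma}\label{Lem:Monomials}
If $i_H^*\co=\co^{\triv}$, then $\deg$ identifies $\cm(K)$ with the set of $K$-invariant functions $T\to\n$ whose support is an admissible $K$-set.
\end{lemma}

\begin{proof}
Let $f\colon S\to T$ be in $\cm(K)$ and let $s\in S$. The stabilizer $K_{f(s)}$ lies in a conjugate of $H$, so it acts trivially on the admissible set $S$. Hence $K_{f(s)}=K_s$, and $f$ maps each orbit of $S$ isomorphically onto an orbit of $T$. A monomial is therefore a disjoint union of inclusions of admissible $K$-orbits of $T$. The multiplicities are arbitrary, and $\deg$ records them.
\end{proof}

\begin{theorem}\label{Thm:Sufficiency}
If $T$ is an admissible $G$-set and $i_H^*\co=\co^{\triv}$, then $\uA^{\co}[x_T]$ is isomorphic to the free Mackey functor $\uA\{\n^T\}$.
\end{theorem}

\begin{proof}
Every $K$-invariant subset of $T$ is admissible, so $\deg$ is an isomorphism by Lemma~\ref{Lem:Monomials}.
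\end{proof}

\section{Brauer Quotients}\label{Sec:Brauer}

For the converse, we must read information about $\cx$ off its linearization. The \emph{Brauer quotient} of a Mackey functor $\uM$ at $K$ is
\[
	\oM(K):=\uM(K)\Big/\sum_{L<K}\tr_L^K\uM(L).
\]
By \eqref{Eq:Basis}, the Brauer quotient of $\uA\{\cx\}$ at $K$ is the free abelian group $\z[\cx(K)]$.

Throughout this section, we fix $J\prec K$ of index $p$, and put $W=K/J$ and $\sigma=\sum_{w\in W}w$. The group $W$ acts on $\oM(J)$, and restriction gives a map $\uM(K)\to\oM(J)^W$. We claim that it induces a map
\begin{equation}\label{Eq:Beta}
	\beta_{\uM}\colon\ \oM(K)/p\,\oM(K)\longrightarrow\oM(J)^W/\sigma\,\oM(J).
\end{equation}
The target is killed by $p$, since $\sigma$ acts as $p$ on invariants. For $L<K$, the double coset formula writes $\res^K_J\tr_L^K$ as a sum of transfers from the subgroups $J\cap kLk^{-1}$ with $k\in K$. These are proper in $J$ unless $L=J$, and in that case $\res^K_J\tr_J^K=\sigma$. This proves the claim.

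\begin{lemma}\label{Lem:Beta}
For $\uM=\uA\{\cx\}$, the map $\beta_{\uM}$ is an isomorphism if and only if restriction $\cx(K)\to\cx(J)^W$ is a bijection.
\end{lemma}

\begin{proof}
The source of $\beta_{\uM}$ is $\fp[\cx(K)]$. The group $\z[\cx(J)]^W$ has a basis consisting of the fixed points and the sums over free orbits. The image of $\sigma$ is spanned by $p$ times the former, together with the latter. Thus the target is $\fp[\cx(J)^W]$, and $\beta_{\uM}$ is the linear extension of restriction.
\end{proof}

\begin{theorem}\label{Thm:Test}
If $\uM$ is flat, then $\beta_{\uM}$ is an isomorphism.
\end{theorem}

\begin{proof}
The construction of \eqref{Eq:Beta} uses only finite direct sums, kernels, cokernels, and identities in $\ca^G$. It therefore defines a morphism $\beta_F$ for any additive functor $F$ from $\ca^G$ to an abelian category, and $E(\beta_F)\cong\beta_{E\circ F}$ for any exact functor $E$. Take $F(Y)=\uA\{Y\}$, with values in the category of Mackey functors.

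First let $E$ be evaluation at a finite $G$-set $X$. Then $E\circ F=\uA(-\times X)\cong\uA\{X\}$. Since $X^K=(X^J)^W$, Lemma~\ref{Lem:Beta} shows that $E(\beta_F)$ is an isomorphism. This holds for every $X$, so $\beta_F$ is an isomorphism.

Now let $E=(-\boxtimes\uM)(G/G)$, which is exact because $\uM$ is flat. By \eqref{Eq:Box} we have $E\circ F\cong\uM$, so $\beta_{\uM}\cong E(\beta_F)$ is an isomorphism.
\end{proof}

\begin{corollary}\label{Cor:Descent}
If $\uA\{\cx\}$ is flat, then $\cx(K)\to\cx(J)^{K/J}$ is a bijection whenever $J\prec K$. \qed
\end{corollary}

\section{Necessary Conditions for Flatness}\label{Sec:Necessity}

\subsection{Testing on monomials}

Recall that $\cf$ is the set of subgroups $K$ such that $T$ is admissible as a $K$-set. It contains $e$ and is closed under subgroups and conjugation.

\begin{proposition}\label{Prop:Conditions}
If $\uA^{\co}[x_T]$ is flat, then:
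\begin{enumerate}[\upshape(i)]
	\item $i_H^*\co=\co^{\triv}$;
	\item whenever $J\prec K$ and $J\in\cf$, we have $K\in\cf$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Corollary~\ref{Cor:Descent} to $\cm$.

If (i) fails, choose a minimal $K\leq H$ having an admissible set $S$ with nontrivial action. Proper subgroups of $K$ act trivially on $S$, so any element that acts nontrivially generates $K$. Thus $K$ is a nontrivial cyclic group, and we can choose $J\prec K$. Let $S_0$ be the set $S$ with trivial action. The constant maps $S\to T$ and $S_0\to T$ with value $eH$ are distinct elements of $\cm(K)$ with the same restriction to $J$. This contradicts injectivity.

For (ii), the identity of $T$ is an element of $\cm(J)$ because $J\in\cf$. It corresponds to the diagram of projections $T\leftarrow T\times G/J\to G/J$, so it is fixed by every automorphism of $G/J$. By surjectivity, it is the restriction of some $f\colon S\to T$ in $\cm(K)$. Then $f$ is a bijective $K$-map with admissible source, so $K\in\cf$.
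\end{proof}

\subsection{Normality and admissibility}

\begin{lemma}\label{Lem:Consequences}
Assume conditions \textup{(i)} and \textup{(ii)}. Then $H$ is normal in $G$, and
\begin{equation}\label{Eq:H}
	H=\{g\in G\mid\text{every admissible $\langle g\rangle$-set has trivial action}\}.
\end{equation}
If the group $G/H$ is solvable, then $G\in\cf$.
\end{lemma}

\begin{proof}
By (i), $H$ is contained in the right side of \eqref{Eq:H}. Conversely, let $g$ belong to the right side. Starting from $e\in\cf$ and applying (ii) repeatedly, we find $\langle g\rangle\in\cf$. So $g$ acts trivially on $T=G/H$, and $g\in H$. This proves \eqref{Eq:H}, whose right side is invariant under conjugation.

Being normal, $H$ acts trivially on $T$, so $H\in\cf$. If $G/H$ is solvable, there is a chain $H=H_0\prec\dots\prec H_r=G$, and (ii) gives $G\in\cf$.
\end{proof}

Proposition~\ref{Prop:Conditions} and Lemma~\ref{Lem:Consequences} together prove the following.

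\begin{theorem}\label{Thm:Necessity}
If $\uA^{\co}[x_T]$ is flat, then $i_H^*\co=\co^{\triv}$ and $H$ is normal. If moreover the group $G/H$ is solvable, then $T$ is an admissible $G$-set. \qed
\end{theorem}

\begin{corollary}\label{Cor:Solvable}
Let $G$ be solvable. Then $\uA^{\co}[x_T]$ is flat if and only if it is free, if and only if $H$ is normal, $i_H^*\co=\co^{\triv}$, and $T$ is admissible.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{Thm:Sufficiency} and~\ref{Thm:Necessity} with the flatness of free Mackey functors.
\end{proof}

\subsection{Asymptotics}

We now let $G$ vary. Write $s(G)$ for its number of subgroups and $n(G)$ for its number of indexing categories. There are $\All(G)=n(G)s(G)$ pairs $(\co,H)$. Let $\Flat(G)$ count those for which $\uA^{\co}[x_{G/H}]$ is flat.

\begin{theorem}\label{Thm:Asymptotics}
\mbox{}
\begin{enumerate}[\upshape(a)]
	\item Every finite group satisfies $\Flat(G)/\All(G)\leq1/s(G)$.
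	\item Let $G_1,G_2,\dots$ list the isomorphism classes of finite groups by nondecreasing order. Then
	\[
		\lim_{m\to\infty}\frac{\sum_{i\leq m}\Flat(G_i)}{\sum_{i\leq m}\All(G_i)}=0.
	\]
	The same holds within any class of finite groups that contains $C_p\times C_p$ for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In a flat pair, $\co$ determines $H$ by \eqref{Eq:H}. Hence $\Flat(G)\leq n(G)$, which is (a).

For (b), fix $k$ and put $x=|G_m|$. By (a), the groups with more than $k$ subgroups contribute at most $1/k$ to the ratio.

A group $G$ with at most $k$ subgroups is a union of at most $k$ cyclic subgroups. It is therefore generated by $k$ elements and has a cyclic subgroup $C$ of index at most $k$. The left action of $G$ on the free right $C$-set $G$ embeds $G$ in the wreath product $C\wr\Sigma_k$. Choosing $|C|$ and then $k$ generators, we see that there are at most $x(x^kk!)^k$ such groups of order at most $x$. Each has $n(G)\leq2^{k^2}$. So their contribution to the numerator is bounded by a polynomial in $x$.

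For $x\geq9$, Bertrand's postulate gives a prime $p$ with $\sqrt{x}/3<p<\sqrt{x}$. Then $V=C_p\times C_p$ is among $G_1,\dots,G_m$. Choose any subset $\Lambda$ of its $p+1$ subgroups of order $p$. Consider the maps $f$ of finite $V$-sets such that every point $a$ of the source satisfies $V_{f(a)}=V_a$ or $V_{f(a)}\in\Lambda$. This condition is preserved by composition, pullback, and disjoint union of sources, and it defines an indexing category. Its nontrivial admissible orbits are the $K/e$ with $K\in\Lambda$. Hence the denominator is at least $n(V)\geq2^{p+1}>2^{\sqrt{x}/3}$.

As $m\to\infty$ we have $x\to\infty$, so the upper limit of the ratio is at most $1/k$. Since $k$ was arbitrary, the limit is zero.
\end{proof}

\begin{remark}\label{Rmk:Order}
The 2021 preprint of \cite{HMQ} states the limit in (b) for a fixed but unspecified listing of the finite groups. The listing does matter. We have $\Flat(C_p)=2$ and $\All(C_p)=4$, so inserting sufficiently long runs of groups of prime order between the other groups makes the limit $1/2$.

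The argument there filters solvable groups by the depth $d$ of the subgroup lattice and lets $d\to\infty$. Theorem~\ref{Thm:Asymptotics} covers that reading too, with or without solvability. Part (a) bounds the ratio by $1/d$ on every finite collection of groups of depth $d$. Part (b) gives limit zero on the groups of depth at most $d$, listed by order, as soon as $d$ is at least the depth of $C_p\times C_p$.
\end{remark}

\section{Freeness after Localization}\label{Sec:Local}

A Green functor $\uR$ is a commutative monoid for $\boxtimes$, and the free $\uR$-modules are the $\uR\boxtimes\uA\{X\}$ for $G$-sets $X$. The next theorem applies in particular to the localization of $\uA$ at $[G/e]\in\uA(G/G)$.

\begin{theorem}\label{Thm:Local}
If $[G/e]$ is invertible in $\uR(G/G)$, then $\deg$ induces an isomorphism of $\uR$-modules $\uR\boxtimes\uA^{\co}[x_T]\cong\uR\boxtimes\uA\{\n^T\}$.
\end{theorem}

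\begin{proof}
Call the induced map $\delta$. A finite set over $T$ is determined by the sizes of its fibers, so $\deg$ is bijective at $G/e$. At that level the box product is the tensor product, so $\delta$ is an isomorphism at $G/e$, and hence at every finite free $G$-set.

For an $\uR$-module $\uM$, restriction followed by transfer
\[
	\uM(Y)\longrightarrow\uM(G/e\times Y)\longrightarrow\uM(Y)
\]
is multiplication by the unit $[G/e]$. So $\delta$ at $Y$ is a retract of $\delta$ at the free $G$-set $G/e\times Y$, and is an isomorphism.
\end{proof}

\section{Nonsolvable Groups}\label{Sec:Nonsolvable}

We finish by showing that Proposition~\ref{Prop:Conditions} has a converse. Recall that an element $a$ of the Burnside ring $\uA(G/G)$ is determined by its marks $|a^K|$. We use the following theorem of Dress.

\begin{theorem}[{\cite{Dre69}; see also \cite[Section 1.4]{tD79}}]\label{Thm:Dress}
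Let $\chi$ be a conjugation-invariant function from the subgroups of $G$ to $\{0,1\}$ such that $\chi(J)=\chi(K)$ whenever $J\prec K$. Then the Burnside ring contains an idempotent $\varepsilon$ with $|\varepsilon^K|=\chi(K)$ for all $K$.
\end{theorem}

\begin{theorem}\label{Thm:Projective}
The Mackey functor $\uA^{\co}[x_T]$ is flat if and only if it is projective, if and only if conditions \textup{(i)} and \textup{(ii)} of Proposition~\ref{Prop:Conditions} hold.
\end{theorem}

\begin{proof}
It remains to show that (i) and (ii) imply projectivity. By Lemma~\ref{Lem:Consequences}, $H$ is normal, so every $K$-orbit in $T$ is isomorphic to $K/(K\cap H)$. Lemma~\ref{Lem:Monomials} now gives
\begin{equation}\label{Eq:Truncated}
	\cm(K)=
	\begin{cases}
		(\n^T)^K & K\in\cf,\\
		\{0\} & K\notin\cf.
	\end{cases}
\end{equation}
Put $X=\n^T\setminus\{0\}$. Then $\uA^{\co}[x_T]\cong\uA\oplus\uP$, where $\uP\subseteq\uA\{X\}$ is spanned by the elements $\tr_L^Km$ with $L\in\cf$.

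By (ii), Theorem~\ref{Thm:Dress} applies to the indicator function of $\cf$. The resulting idempotent $\varepsilon$ restricts to $1$ on each $L\in\cf$, so it acts as the identity on $\uP$. Write $\varepsilon$ as a combination of orbits $[G/L]$. A maximal $L$ with nonzero coefficient has $|\varepsilon^L|\neq0$, so only members of $\cf$ occur. Multiplication by such an orbit replaces $B$ with $G/L\times B$, whose stabilizers are in $\cf$, and so it carries $\uA\{X\}$ into $\uP$. Therefore $\uP=\varepsilon\uA\{X\}$ is a summand of a free Mackey functor.
\end{proof}

\begin{theorem}\label{Thm:Free}
Suppose that $\uA^{\co}[x_T]$ is flat. Then it is free if and only if $KH\in\cf$ for every $K\in\cf$.
\end{theorem}

\begin{proof}
Suppose that $\uA^{\co}[x_T]\cong\uA\{Z\}$ for a $G$-set $Z$. Evaluating at $G/e$ gives an isomorphism of $G$-modules $\z[\n^T]\cong\z[Z]$. So $H$ acts trivially on $Z$, and $Z^K=Z^{KH}$. The Brauer quotients at $K$ and $KH$ thus have the same rank. By \eqref{Eq:Truncated}, the rank is infinite on $\cf$ and is one elsewhere, so $K\in\cf$ implies $KH\in\cf$.

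For the converse, keep the notation of the previous proof. Let $X'\subseteq X$ consist of the points with stabilizer in $\cf$, and put $\uQ=\uA\{X'\}$. This is a summand of $\uA\{X\}$ contained in $\uP$, hence a summand of $\uP$. Every stabilizer $K$ in $X'$ satisfies $H\leq K\in\cf$. Each such $K$ occurs for infinitely many orbits, as the positive multiples of the indicator function of $K/H\subseteq T$ show. So $\uQ$ is a sum of countably infinitely many copies of each such $\uA\{G/K\}$, and $\uQ\cong\bigoplus_{\n}\uQ$.

The Mackey functor $\uP$ is generated by the countably many elements $m\in X^K$ with $K\in\cf$. Each of them is restricted from level $KH$, which lies in $\cf$ by hypothesis. Thus $\uP$ is a quotient of $\uQ$, and being projective, it is a summand of $\uQ$. Since $\uQ\cong\bigoplus_{\n}\uQ$, the Eilenberg swindle gives $\uP\oplus\uQ\cong\uQ$. Since $\uQ\cong\uQ\oplus\uQ$ is a summand of $\uP$, we also have $\uP\oplus\uQ\cong\uP$. Hence $\uP\cong\uQ$ is free.
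\end{proof}

\begin{example}
Let $G$ be perfect and let $H$ be a proper normal subgroup. Let $\co$ consist of the maps $f$ such that every point $a$ of the source has the same stabilizer in $H$ as $f(a)$, and is fixed by $G$ whenever $f(a)$ is. Then $i_H^*\co=\co^{\triv}$ and $\cf$ is the family of proper subgroups. No $J$ satisfies $J\prec G$, so $\uA^{\co}[x_T]$ is projective, although $T$ is not admissible.

For $G=A_5$ and $H=e$, projectivity was observed in \cite[Section 6]{HMQ}. Theorem~\ref{Thm:Free} shows that this Mackey functor is in fact free. For $G=A_5\times A_5$ and $H=A_5\times e$, the subgroup $K=e\times A_5$ lies in $\cf$ and has $KH=G$. In this case $\uA^{\co}[x_T]$ is projective but not free.
\end{example}

\end{document}
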